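\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title{On Stillinger's melting law for the Gaussian core model at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

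\maketitle

\begin{abstract}
We prove that the Gaussian core model in $\R^d$ at density $\rho\to\infty$ loses its fluid behavior at temperatures $T$ with $\log(1/T)$ of order $\rho^{2/d}$, the scale predicted by Stillinger. At higher temperatures the system is close to an ideal gas and its free energy is given by the random phase approximation. At lower temperatures both statements fail, and in dimension eight the system converges locally to the $E_8$ lattice.
\end{abstract}

\section{Introduction}

The Gaussian core model is the classical gas of point particles in $\R^d$ with the pair potential $v(x)=e^{-\pi|x|^2}$. It was introduced by Stillinger \cite{St} in 1976. It is now a standard model of soft matter, where it describes polymer coils in solution \cite{LLWL,LBH}, and a basic example in the theory of energy minimization \cite{CdC,CKMRV}. Its most unusual feature is that the crystal is expected to melt under compression. Stillinger predicted that in dimension $d=3$ the melting temperature at density $\rho$ obeys
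\begin{equation}
  \log T_{\rm m}\sim-K\rho^{2/d},\qquad \rho\to\infty, \label{eqn:law}
\end{equation}
for some $K>0$. The simulations of Ikeda and Miyazaki \cite{IM} support this law. Other dimensions are studied in \cite{ZST}. Above $T_{\rm m}$, the dense fluid is expected to be described by the random phase approximation (RPA), and at fixed temperature it is expected to approach an ideal gas as $\rho\to\infty$ \cite{IM,LLWL,LBH}.

The rigorous literature concerns other parts of the phase diagram. At zero temperature, the ground state energy is known in dimensions $8$ and $24$ \cite{CKMRV}, and sharp asymptotic bounds are known in high dimensions \cite{CdC}. At positive temperature, repulsive gases are known to be fluid below an explicit activity \cite{MP}. Spectral gap methods improve this range, and cover all activities when $1-e^{-v/T}$ is positive definite \cite{GJMPPS,KKO}. The Gaussian does not have this property. We are not aware of a published result on the Gibbs measure at the temperatures \eqref{eqn:law}.

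The difficulty at these temperatures is that the number of frozen Fourier modes of the density is proportional to the number of particles, and that these modes are frozen to exponential precision. Configurations in which all long wave modes vanish are called stealthy. They include lattices \cite{Su}, but numerical and formal work indicates that typical stealthy configurations are disordered when there are few constraints per particle \cite{FPSS,TZS}. To decide between order and disorder, one has to compute the volume of an exponentially thin neighborhood of the set of stealthy configurations, including its singular parts.

In this work we compute this volume, with an error per particle which is small and does not depend on the thickness of the neighborhood. As a result, we show that \eqref{eqn:law} is the correct scale in every dimension, both for the free energy and for the local structure. Remark \ref{rem:scope} states what remains open.

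We measure lengths in units of $\rho^{-1/d}$, so that the density is $1$ and the potential becomes $e^{-\pi|x|^2/\sigma}$ with $\sigma=\rho^{2/d}$. We place $N=L^d$ particles on the torus $\T=(\R/L\Z)^d$ and periodize the potential. The side $L$ tends to infinity through the factorials, so that it is eventually divisible by any given integer. For a configuration $\om=\sum_{p=1}^N\delta_{x_p}$ we write
\[
  \hat\om(\xi)=\sum_{p=1}^N e^{-2\pi i\xi\cdot x_p},\qquad \xi\in L^{-1}\Z^d .
\]
All sums over $\xi$ run over this lattice. Let $\beta=1/T$. Up to an additive constant, $\beta$ times the energy is
\begin{equation}
  H(\om)=\frac1{2N}\sum_{\xi\ne0}a(\xi)|\hat\om(\xi)|^2,\qquad a(\xi)=\beta\rho\, e^{-\pi\sigma|\xi|^2}. \label{eqn:H}
\end{equation}
We assume throughout that $\beta\ge1$ and $\rho\ge e^\pi$, and we set
\begin{equation}
  \lambda=\beta\rho,\qquad \kappa=\Big(\frac{\log\lambda}{\pi\rho^{2/d}}\Big)^{1/2}. \label{eqn:kappa}
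\end{equation}
Then
\begin{equation}
  a(\xi)=\lambda^{1-|\xi|^2/\kappa^2},\qquad \lambda\ge\rho\ge\kappa^{-d}. \label{eqn:a}
\end{equation}
Thus $\kappa$ is the radius of the ball of frozen modes. Keeping $\kappa$ fixed as $\rho\to\infty$ means that $\log T\sim-\pi\kappa^2\rho^{2/d}$.

Let $\E$ denote the expectation in the ideal gas, where $x_1,\dots,x_N$ are independent and uniform on $\T$. The partition function and the Gibbs expectation are
\[
  Z=\E\, e^{-H},\qquad \lan\Phi\ran=Z^{-1}\,\E\big[\Phi e^{-H}\big].
\]
The excess free energy per particle, in units of $T$ and measured from the ground state energy, is
\begin{equation}
  F_L=-\frac1N\big(\log Z+\min H\big).
\end{equation}
The RPA prediction for it is
\begin{equation}
  \frac12\int_{\R^d}\log(1+a(\xi))\,d\xi=\frac{|B_1|}{d+2}\,\kappa^d\log\lambda+O(\kappa^d), \label{eqn:RPA}
\end{equation}
where $|B_1|$ is the volume of the unit ball of $\R^d$.

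\begin{definition}
An infinite volume state at $(\rho,\beta)$ is a limit point in law, as $L\to\infty$, of the periodic extension of $\om$ to $\R^d$ under the Gibbs measure. The space of counting measures carries the vague topology.
\end{definition}

Such limit points exist because the intensity is $1$, and they are stationary.

Finally, we use $\hat g(\xi)=\int g(x)e^{-2\pi i\xi\cdot x}dx$ and $\om(g)=\int g\,d\om$, and we write $\avg_S$ for the mean value over $S$. The letters $c$ and $C$ denote positive constants which may change from line to line. Unless we say otherwise, they depend only on $d$.

\subsection{Main results}

Theorem \ref{thm:free} concerns the free energy and Theorem \ref{thm:structure} the structure of the fluid. Theorem \ref{thm:threshold} shows that the scale in Theorem \ref{thm:structure} cannot be improved.

\begin{theorem} \label{thm:free}
Let $d\ge1$. There exist $\kappa_0,C>0$, depending only on $d$, such that for all sufficiently large $L$,
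\begin{equation}
  \Big|F_L-\frac{|B_1|}{d+2}\,\kappa^d\log\lambda\Big|\le C\kappa^{d/2}\qquad\text{if }\kappa\le\kappa_0, \label{eqn:free-fluid}
\end{equation}
and
\begin{equation}
  0\le F_L\le\frac d2\log\lambda+\log\rho+C\qquad\text{for every }\kappa. \label{eqn:free-solid}
\end{equation}
\end{theorem}

\begin{remark}
Let $L\to\infty$, and then let $\rho\to\infty$ at fixed $\kappa$. The ratio $F_L/\log\lambda$ converges to the RPA value $|B_1|\kappa^d/(d+2)$ on the whole interval $(0,\kappa_0]$, while its limit points never exceed $d/2$. Hence no limit of this ratio is real analytic in $\kappa\in(0,\infty)$. Let $(0,\kappa_{\rm m})$ be the largest interval on which the ratio converges to the RPA value. Then
\[
  \kappa_0\le\kappa_{\rm m}\le\Big(\frac{d(d+2)}{2|B_1|}\Big)^{1/d},
\]
and the fluid branch of the free energy ends at a temperature which obeys \eqref{eqn:law} with $K=\pi\kappa_{\rm m}^2$.
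\end{remark}

\begin{theorem} \label{thm:structure}
Let $\kappa\le\kappa_0$ and let $L$ be sufficiently large. Let $\Phi:\T^N\to\R$ be a measurable function which changes by at most $1$ when one particle is moved. Then for all $t\in\R$,
\begin{equation}
  \log\big\lan e^{t(\Phi-\E\Phi)}\big\ran\le N\Big(\frac{t^2}4+C\kappa^{d/2}\Big). \label{eqn:conc}
\end{equation}
In particular, with Gibbs probability tending to $1$ as $L\to\infty$, the Bragg intensities satisfy
\begin{equation}
  \max_{0<|\xi|\le L}\frac{|\hat\om(\xi)|^2}{N^2}\le C\kappa^{d/2}. \label{eqn:Bragg}
\end{equation}
Moreover, the restriction of any infinite volume state to a bounded open set $\Lambda$ is within total variation distance $C|\Lambda|\kappa^{d/4}$ of the Poisson process of intensity $1$.
\end{theorem}

Thus, for every $\eta>0$, no crystal with a Bragg peak of intensity $\eta$ is in equilibrium when $\exp(-c_\eta\rho^{2/d})\le T\le1$ and $\rho$ is large, whatever its lattice.

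\begin{theorem} \label{thm:threshold}
Let $\rho_n\to\infty$ and $\beta_n\ge1$, and let $P_n$ be an infinite volume state at $(\rho_n,\beta_n)$.
\begin{enumerate}
\item[(i)] $P_n$ converges to the Poisson process of intensity $1$ if and only if $\log\beta_n=o(\rho_n^{2/d})$.
\item[(ii)] If $d=8$ and $\liminf_n\rho_n^{-1/4}\log\beta_n\ge2\pi$, then every limit point of $P_n$ is concentrated on isometric copies of the $E_8$ lattice.
\end{enumerate}
\end{theorem}

\begin{remark} \label{rem:scope}
These theorems establish \eqref{eqn:law} as a statement about the limit $\rho\to\infty$. They do not give a phase transition at a fixed density. We do not exclude a modulation of the fluid whose intensity is below the bound \eqref{eqn:Bragg}, and we do not compute $\kappa_{\rm m}$. We identify the low temperature structure only for $d=8$, and only locally. For $d=3$ this would require a crystallization theorem which is not known even for ground states.
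\end{remark}

\begin{remark} \label{rem:stealthy}
The proof of Theorem \ref{thm:structure} also applies to the weight $a=\lambda\mathbf 1_{\{|\xi|\le\kappa\}}$, uniformly in $\lambda\ge\kappa^{-d}$; see \eqref{eqn:hyp} below. The limit $\lambda\to\infty$ is the ensemble of stealthy ground states of Torquato, Zhang and Stillinger \cite{TZS}. This confirms their prediction that the ensemble approaches the ideal gas when the number of constraints per particle tends to zero.
\end{remark}

The paper is organized as follows. In Section \ref{sec:main-proof} we state matching upper and lower bounds for the Boltzmann weight and deduce Theorems \ref{thm:free} and \ref{thm:structure}. Theorem \ref{thm:threshold} is proved in Section \ref{sec:threshold}. The upper bound is proved in Section \ref{sec:upper}. Its main ingredient is Lemma \ref{lem:osc}, an estimate for products of oscillatory integrals with a band-limited phase. The lower bound is proved in Section \ref{sec:lower}. Appendix \ref{app:sublevel} contains a standard sublevel set estimate.

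\section{Comparison with the ideal gas: proof of Theorems \ref{thm:free} and \ref{thm:structure}} \label{sec:main-proof}

The two main estimates hold for any even weight $a$ in \eqref{eqn:H} such that
\begin{equation}
\begin{aligned}
  \lambda^{1-|\xi|^2/\kappa^2}\le a(\xi)&\le\lambda &&\text{for }|\xi|\le\kappa,\\
  0\le a(\xi)&\le\lambda^{1-|\xi|^2/\kappa^2} &&\text{for }|\xi|>\kappa,
\end{aligned}
\qquad\text{with }\lambda\ge\kappa^{-d}. \label{eqn:hyp}
\end{equation}
By \eqref{eqn:a}, this includes the Gaussian core model. Let
\begin{equation}
  \cK=\{\xi\in L^{-1}\Z^d:0<|\xi|\le\kappa\},\qquad D=\prod_{\xi\in\cK}a(\xi)^{1/2}.
\end{equation}

Let $k_0\ge1$ and the integer $n_0$ be constants, depending only on $d$, which are fixed in Section \ref{sec:upper}. Divide $\T$ into cubes of side $R=\lceil k_0/\kappa\rceil$, called blocks. Their number is $J=N/R^d\le\kappa^dN$. We call a block a \emph{hole} if it contains fewer than $n_0$ particles. In every other block, we call the $n_0$ particles with the smallest labels \emph{active}. Let $\cF$ be the $\sigma$-algebra generated by the block of each particle and by the positions of the particles which are not active. In the ideal gas, conditionally on $\cF$, the active particles are independent and uniform in their blocks.

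The proofs of the next two theorems are delayed to Sections \ref{sec:upper} and \ref{sec:lower}. In both we assume \eqref{eqn:hyp}, that $\kappa\le\kappa_0$ for a small $\kappa_0=\kappa_0(d)\le1/16$, and that $L$ is large, depending only on $\kappa$ and $d$.

\begin{theorem} \label{thm:upper}
Almost surely, $\E\big[e^{-H}\,\big|\,\cF\big]\le D^{-1}\exp(C\kappa^{d/2}N)$.
\end{theorem}

\begin{theorem} \label{thm:lower}
We have $Z\ge D^{-1}\exp(-C\kappa^{d/2}N)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $\kappa\le\kappa_0$. Theorems \ref{thm:upper} and \ref{thm:lower} give $|\log Z+\log D|\le C\kappa^{d/2}N$. As $L\to\infty$,
\[
  \frac{\log D}N\longrightarrow\frac{\log\lambda}2\int_{|\xi|\le\kappa}\Big(1-\frac{|\xi|^2}{\kappa^2}\Big)d\xi=\frac{|B_1|}{d+2}\,\kappa^d\log\lambda .
\]
Placing the particles on $\Z^d$, we see that
\[
  0\le\min H\le\frac N2\sum_{\xi\in\Z^d\setminus\{0\}}a(\xi)\le C\lambda^{-3}N\le C\kappa^dN .
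\]
This proves \eqref{eqn:free-fluid}.

Now let $\kappa$ be arbitrary. The bound $F_L\ge0$ is clear. Let $\om_0=\sum_p\delta_{y_p}$ minimize $H$, and put $s=\lambda^{-1/2}$. Choose the $x_p$ independently and uniformly in the cubes of side $s$ centered at the $y_p$, and relabel them by a uniform random permutation. Let $Q$ be the resulting law. If $\chi$ is the characteristic function of one displacement, then
\[
  \E_Q|\hat\om(\xi)|^2=|\chi(\xi)|^2|\hat\om_0(\xi)|^2+N\big(1-|\chi(\xi)|^2\big)\le|\hat\om_0(\xi)|^2+CNs^2|\xi|^2 .
\]
Since $s^2a(\xi)=e^{-\pi\sigma|\xi|^2}$, it follows that $\E_QH\le\min H+CN$.

Let $\nu_p$ be the number of labels $p'$ with $|y_{p'}-y_p|_\infty\le s$. A given configuration can be matched to the $N$ cubes in at most $\prod_p\nu_p$ ways. Hence the density of $Q$ with respect to the ideal gas is at most
\[
  \frac{N^N}{N!}\,s^{-dN}\prod_p\nu_p\le\Big(e\,\lambda^{d/2}\,\frac1N\sum_p\nu_p\Big)^N .
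\]
The sum $\sum_p\nu_p$ is at most a constant times the sum of the periodized potential over all pairs $(p,p')$, diagonal included. The latter sum equals $\beta^{-1}(\lambda N+2\min H)$. Since $\int a=\beta$, we have $\min H\le\E H=\frac12\sum_{\xi\neq0}a(\xi)\le\beta N$ for large $L$. Therefore $\sum_p\nu_p\le C\rho N$. By the Gibbs variational principle, $-\log Z$ is at most $\E_QH$ plus the relative entropy of $Q$ with respect to the ideal gas. This proves \eqref{eqn:free-solid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We may assume $\E\Phi=0$. There are at most $n_0J$ active particles, so $|\Phi-\E[\Phi|\cF]|\le n_0J$. By Theorems \ref{thm:upper} and \ref{thm:lower} and Jensen's inequality,
\begin{align*}
  \lan e^{t\Phi}\ran&\le e^{|t|n_0J}\,Z^{-1}\,\E\Big[e^{t\E[\Phi|\cF]}\,\E\big[e^{-H}\big|\cF\big]\Big]\\
  &\le e^{|t|n_0\kappa^dN+C\kappa^{d/2}N}\,\E\, e^{t\Phi}.
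\end{align*}
The bounded differences inequality \cite{McD} states that $\E e^{t\Phi}\le e^{Nt^2/8}$. Since $|t|n_0\kappa^d\le t^2/8+C\kappa^{2d}$, we obtain \eqref{eqn:conc}.

By Markov's inequality, \eqref{eqn:conc} implies that for $s>0$ the event $|\Phi-\E\Phi|\ge sN$ has Gibbs probability at most $2\exp(-N(s^2-C\kappa^{d/2}))$. We apply this to the real and imaginary parts of $\hat\om(\xi)/2$, with $s$ a large multiple of $\kappa^{d/4}$. There are at most $CN^2$ frequencies with $|\xi|\le L$, so a union bound gives \eqref{eqn:Bragg}.

By Jensen's inequality, \eqref{eqn:conc} with $t=\pm\kappa^{d/4}$ also gives $|\lan\Phi\ran-\E\Phi|\le C\kappa^{d/4}N$. For a measurable set $\mathcal A$ of configurations in $\Lambda$, take
\[
  \Phi(\om)=\frac1{2|\Lambda|}\int_\T\mathbf 1_{\mathcal A}\big((\tau_x\om)|_\Lambda\big)\,dx,
\]
where $\tau_x$ is the translation by $x$. Moving one particle changes the integrand on a set of measure at most $2|\Lambda|$. By translation invariance, the probabilities of $\mathcal A$ in the Gibbs measure and in the ideal gas differ by at most $C|\Lambda|\kappa^{d/4}$. As $L\to\infty$, the ideal gas in $\Lambda$ converges to the Poisson process. The last claim follows because the total variation distance is lower semicontinuous under convergence in law.
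\end{proof}

\section{Low temperature limit: proof of Theorem \ref{thm:threshold}} \label{sec:threshold}

For part (ii) we use Viazovska's theorem \cite[Theorem 3]{Vi}. It states that there is a radial Schwartz function $f:\R^8\to\R$ with
\begin{equation}
\begin{gathered}
  f(0)=\hat f(0)=1,\qquad f(\xi)\le0\ \text{ for }|\xi|\ge\sqrt2,\qquad \hat f\ge0,\\
  \hat f(x)\ne0\ \text{ unless }|x|^2\in\{2,4,6,\dots\}.
\end{gathered} \label{eqn:magic}
\end{equation}
We apply the uniqueness argument of Cohn and Elkies \cite{CE}, with the roles of $f$ and $\hat f$ exchanged.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $\kappa_n$ be given by \eqref{eqn:kappa}. The condition $\log\beta_n=o(\rho_n^{2/d})$ is equivalent to $\kappa_n\to0$. In that case $P_n$ converges to the Poisson process by Theorem \ref{thm:structure}.

\textbf{Step 1: the limit is stealthy.}
Assume that $\kappa_\infty=\liminf_n\kappa_n>0$, and let $P$ be a limit point of $P_n$. Let $\Gamma$ be either $\Z^d$, with $r=1$, or $E_8$ in its standard coordinates, with $r=\sqrt2$. In both cases $\Gamma$ is self-dual, contains $2\Z^d$, and has shortest vector length $r$. Placing the particles on $\Gamma$ gives
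\[
  \min H\le\frac N2\sum_{\xi\in\Gamma\setminus\{0\}}a(\xi)\le CN\lambda e^{-\pi\sigma r^2}.
\]
Relative entropy is nonnegative, so $\lan H\ran\le-\log Z=\min H+NF_L$. By \eqref{eqn:free-solid}, $F_L\le C\log\lambda$.

Let $0<s<\min(r,\kappa_\infty)$, and let $g$ be a real Schwartz function with $\hat g$ supported in $\{|\xi|\le s\}$. For the periodic extension of $\om$, the variable $\om(g)$ has mean $\int g$. By translation invariance,
\begin{equation}
\begin{aligned}
  \Var\om(g)&=\frac1{N^2}\sum_{\xi\ne0}|\hat g(\xi)|^2\lan|\hat\om(\xi)|^2\ran
  \le\|\hat g\|_\infty^2\,\frac{2e^{\pi\sigma s^2}\lan H\ran}{\lambda N}\\
  &\le C\|\hat g\|_\infty^2\Big(e^{-\pi\sigma(r^2-s^2)}+\lambda^{s^2/\kappa^2-1}\log\lambda\Big).
\end{aligned} \label{eqn:var}
\end{equation}
The right hand side tends to $0$ along $(\rho_n,\beta_n)$.

We may choose $g$ strictly positive, by convolving a nonnegative band-limited function with a Gaussian. Then \eqref{eqn:var} bounds the second moment of the number of particles in a unit cube, uniformly for large $n$. Hence $P$ has intensity $1$ and locally finite second moments. The tails of a Schwartz function contribute uniformly little to $\om(g)$ in $L^1$, so \eqref{eqn:var} passes to the limit. For each $g$ as above we obtain
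\begin{equation}
  \om(g)=\int g\qquad P\text{-almost surely}. \label{eqn:stealthy}
\end{equation}
For the Poisson process $\Var\om(g)=\int g^2$, so $P$ is not Poisson. If $\kappa_n$ does not tend to $0$, we apply this along a subsequence. Part (i) is proved.

\textbf{Step 2: identification of the limit for $d=8$.}
Under the assumption of (ii), $\kappa_\infty\ge\sqrt2$, and we take $\Gamma=E_8$. Let $S\ge0$ be the spectral measure of $P$, so that $\Var\om(g)=\int|\hat g|^2dS$; see \cite[Chapter 8]{DV}. By \eqref{eqn:stealthy}, $S$ vanishes on $\{|\xi|<\sqrt2\}$. Enumerate the particles with multiplicity. The Fourier relation between $S$ and the pair correlation measure, together with \eqref{eqn:magic}, gives
\[
  \hat f(0)+\E_P\sum_{p:\,x_p\in[0,1)^8}\ \sum_{p'\ne p}\hat f(x_p-x_{p'})=f(0)+\int f\,dS\le1 .
\]
Therefore, almost surely, $|x_p-x_{p'}|^2\in\{2,4,\dots\}$ for all $p\ne p'$.

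By polarization, the vectors $x_p-x_1$ have integer inner products. They generate a group $\Gamma'$ in which all squared lengths are even integers, so $\Gamma'$ is discrete. Let $g>0$ be a Schwartz function with $\hat g$ supported in the unit ball. By \eqref{eqn:stealthy}, almost surely, for all integers $t\ge1$,
\[
  t^8\int g=\om\big(g(\cdot/t)\big)\le\sum_{x\in x_1+\Gamma'}g(x/t).
\]
Letting $t\to\infty$ shows that $\Gamma'$ has rank $8$ and covolume at most $1$. The square of its covolume is an integer. So $\Gamma'$ is even and unimodular, and hence isometric to $E_8$. Finally, Poisson summation gives $\sum_{x\in x_1+\Gamma'}g(x)=\int g=\om(g)$. Since $g>0$, every site of $x_1+\Gamma'$ is occupied.
\end{proof}

\section{Upper bound} \label{sec:upper}

This section proves Theorem \ref{thm:upper}. We write the Boltzmann weight as a Gaussian average of $e^{i\om(\phi)}$, which is the sine-Gordon transformation \cite{Si}, and we integrate out the active particles. Fourier inversion is used in a related way to count combinatorial designs in \cite{KLP}. In our setting the field $\phi$ can be arbitrarily large, and it can be very flat in some blocks, so there is no uniform van der Corput estimate for a single block. Subsection \ref{subsec:osc} shows that such an estimate holds on average over the blocks. Subsection \ref{subsec:holes} treats the holes, and Subsection \ref{subsec:upper} completes the proof.

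\subsection{Oscillatory integrals with a band-limited phase} \label{subsec:osc}

Let $m\ge1$ be an integer and divide $\T_m=(\R/m\Z)^d$ into $J=m^d$ unit cubes $b$. For a real trigonometric polynomial $\phi$ on $\T_m$, define
\begin{equation}
  u(z)=1+\frac12\log\Big(1+\sum_{j=1}^d|\partial_j\phi(z)|^2\Big),\quad z\in\C^d,\qquad u_b=\sup_{x\in b}u(x). \label{eqn:u}
\end{equation}

\begin{lemma} \label{lem:osc}
Let $k\ge1$. There are $c_0,C>0$, depending only on $d$ and $k$, with the following property. If all frequencies of $\phi$ satisfy $|\xi|\le k$, then for every set $\cB$ of cubes,
\begin{equation}
  \prod_{b\notin\cB}\Big|\int_be^{i\phi}\Big|\le C^J\exp\Big(-c_0\sum_bu_b+\sum_{b\in\cB}u_b\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $k$, and $B(x,r)$ denotes a ball in $\C^d=\R^{2d}$. The function $u$ is smooth and plurisubharmonic, and $u\ge1$.

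Fix a large $r=r(d)\ge20\sqrt d$. For $x\in\R^d$, let $p_x$ be the harmonic function on $B(x,2r)$ which equals $u$ on the boundary. Then $p_x\ge u$. Set
\[
  h(x)=p_x(x)=\avg_{\partial B(x,2r)}u,\qquad \delta(x)=\avg_{B(x,r)}(p_x-u).
\]
By Harnack's inequality, if $r$ is large enough, then
\begin{equation}
  \tfrac9{10}h(x)\le p_x\le\tfrac{11}{10}h(x)\quad\text{on }B(x,\sqrt d+1). \label{eqn:Harnack}
\end{equation}

\textbf{Step 1: $\delta$ is bounded on average, with weight $h$.}
Let $x,y\in\R^d$. The function $\zeta\mapsto u(x+\zeta y)-2\pi k|y|\operatorname{Im}\zeta$ is subharmonic. It is bounded above in the closed upper half plane, because the frequencies of $\phi$ are at most $k$. It is therefore bounded by the Poisson integral of its boundary values. At $\zeta=i$ this reads
\[
  u(x+iy)\le\int_\R u(x+ty)\,\frac{dt}{\pi(1+t^2)}+2\pi k|y| .
\]
Let $I=\int_{\T_m}u\ge J$. For $|y|\le2r$, Jensen's inequality gives
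\begin{equation}
  \int_{\T_m}u(x+iy)\,dx\le CI,\qquad \int_{\T_m}u(x+iy)^2dx\le\int_{\T_m}u(x)^2dx+CI. \label{eqn:strip}
\end{equation}
By Harnack's inequality, $p_x^2-u^2\ge p_x(p_x-u)\ge c\,h(x)(p_x-u)$ on $B(x,r)$. Both $p_x^2$ and $u^2$ are subharmonic. Hence
\[
  c\,h(x)\delta(x)\le\avg_{B(x,r)}p_x^2-\avg_{B(x,r)}u^2\le\avg_{\partial B(x,2r)}u^2-u(x)^2 .
\]
We integrate over $x\in\T_m$ and use \eqref{eqn:strip}. The integrals of $u^2$ cancel, and we obtain
\begin{equation}
  \int_{\T_m}h(1+\delta)\le CI\le C\sum_bu_b. \label{eqn:hdelta}
\end{equation}

\textbf{Step 2: the set where $\nabla\phi$ is small.}
Fix a cube $b$ and $x\in b$, and write $p,h,\delta$ for $p_x,h(x),\delta(x)$. Let $\vartheta$ be a fixed nonnegative radial mollifier supported in $B(0,r/4)$. On $B(x,r/2)$ we have
\[
  p=p*\vartheta=u*\vartheta+(p-u)*\vartheta .
\]
The first term is plurisubharmonic. The second derivatives of the second term are bounded by $C\delta$. So the complex Hessian of $p$ is bounded below by $-C\delta$. Its trace is zero, so it is also bounded above by $C\delta$. Consequently, for a large constant $C_1$, the function
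\[
  w(z)=u(z)-p(z)+C_1(1+\delta)\big(|z-x|^2-r^2\big)
\]
is plurisubharmonic on $B(x,r/2)$. It satisfies $w\le u-p\le0$, and its mean over $B(x,1)$ is at least $-C(1+\delta)$. By \eqref{eqn:Harnack}, $w<-h/10$ at every point of $b$ where $u<\frac45h$. Lemma \ref{lem:sublevel}, applied to $w/(C(1+\delta))$, gives
\begin{equation}
  \big|\{y\in b:u(y)<\tfrac45h\}\big|\le Ce^{-ch/(1+\delta)}. \label{eqn:small-set}
\end{equation}

\textbf{Step 3: integration by parts.}
Let $s^2=e^{11h/10}$. By \eqref{eqn:Harnack}, $|\nabla\phi|\le e^u\le s^2$ on $B(x,\sqrt d+1)$. Cauchy's estimate gives $|\nabla^2\phi|\le Cs^2$ on $b$. On $b$ we set
\[
  X=\frac{\nabla\phi}{s^2+|\nabla\phi|^2},\qquad G=\frac{s^2}{s^2+|\nabla\phi|^2}.
\]
Then $e^{i\phi}=Ge^{i\phi}-iX\cdot\nabla e^{i\phi}$, with $|X|\le1/s$ and $|\operatorname{div}X|\le CG$. By the divergence theorem,
\[
  \Big|\int_be^{i\phi}\Big|\le C\int_bG+\frac Cs .
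\]
We have $G\le1$ everywhere. Where $u\ge\frac45h$, we have $1+|\nabla\phi|^2\ge e^{8h/5-2}$ and thus $G\le Ce^{-h/2}$. Together with \eqref{eqn:small-set}, this proves
\begin{equation}
  \Big|\int_be^{i\phi}\Big|\le C\exp\Big(-\frac{c\,h(x)}{1+\delta(x)}\Big)\qquad\text{for every }x\in b. \label{eqn:one-cube}
\end{equation}

\textbf{Step 4: conclusion.}
Let $\alpha_b=\frac{11}{10}\int_bh(1+\delta)$. By \eqref{eqn:Harnack}, $u_b\le\frac{11}{10}h(x)$ for all $x\in b$. Hence $u_b\le\alpha_b$, and the Cauchy--Schwarz inequality gives
\[
  \int_b\frac h{1+\delta}\ge\frac{(\int_bh)^2}{\int_bh(1+\delta)}\ge\frac{10}{11}\,\frac{u_b^2}{\alpha_b}.
\]
We average the exponent in \eqref{eqn:one-cube} over $x\in b$. This gives $|\int_be^{i\phi}|\le Ce^{-\gamma_b}$, where $\gamma_b=c\,u_b^2/\alpha_b$ and we may take $c\le1$. Then $\gamma_b\le u_b$. By the Cauchy--Schwarz inequality and \eqref{eqn:hdelta},
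\[
  \sum_b\gamma_b\ge c\,\frac{(\sum_bu_b)^2}{\sum_b\alpha_b}\ge c_0\sum_bu_b .
\]
Therefore $\sum_{b\notin\cB}\gamma_b\ge c_0\sum_bu_b-\sum_{b\in\cB}u_b$, and the lemma follows.
\end{proof}

\subsection{The energy of holes} \label{subsec:holes}

We first fix the constants. Let $\psi\ne0$ be a real Schwartz function with $|\psi|\le1$ and $\hat\psi$ supported in $\{|\xi|\le1/4\}$. Choose $k_0\ge1$ so large that
\[
  g(x)=\big(1-4|x|^2/k_0^2\big)\psi(x)^2
\]
has positive integral. Note that $g\le\mathbf 1_{\{|x|<k_0/2\}}$ and that $\hat g$ is supported in $\{|\xi|\le1/2\}$. Let $c_0$ be the constant of Lemma \ref{lem:osc} for $k=2k_0$. Fix integers $q$ and $n_0$ with
\begin{equation}
  q>4k_0,\qquad c_0n_0\ge2dq^d. \label{eqn:n0}
\end{equation}

Let $\cB$ be the set of holes, and let $H_0\le H$ be the part of the sum \eqref{eqn:H} with $\xi\in\cK$. The next lemma is a positive temperature version of the bounded holes property of stealthy processes, proved by Ghosh and Lebowitz \cite{GL}.

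\begin{lemma} \label{lem:holes}
If $\kappa_0$ is small enough, then $H_0\ge c\lambda^{3/4}|\cB|$ for every configuration.
\end{lemma}

\begin{proof}
Let $g_b$ be the periodization of $g(\kappa(x-z_b))$, where $z_b$ is the center of the block $b$. Since $R\ge k_0/\kappa$, we have $g_b\le\mathbf 1_b$. Set
\[
  \varrho(x)=\frac1N\sum_{0<|\xi|\le\kappa/2}\hat\om(\xi)e^{2\pi i\xi\cdot x}.
\]
If $b$ is a hole and $\kappa_0$ is small, then
\[
  \int_\T\varrho\, g_b=\om(g_b)-\kappa^{-d}\int g\le n_0-\kappa^{-d}\int g\le-c\kappa^{-d}.
\]
We have $\|g_b\|_1\le C\kappa^{-d}$ and $\sum_b|g_b|\le C$. Hence
\[
  c\kappa^{-2d}|\cB|\le\sum_b\Big|\int\varrho\, g_b\Big|^2\le\sum_b\|g_b\|_1\int|g_b|\varrho^2\le C\kappa^{-d}\|\varrho\|_2^2 .
\]
By \eqref{eqn:hyp}, $H_0\ge\frac12\lambda^{3/4}\|\varrho\|_2^2$. This proves the lemma.
\end{proof}

\subsection{The Gaussian integral: proof of Theorem \ref{thm:upper}} \label{subsec:upper}

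\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\mathcal V$ be the space of real trigonometric polynomials on $\T$ with frequencies in $\cK$. Its dimension is $M=|\cK|\le CJ$. We equip it with the $L^2(\T)$ inner product and the corresponding Lebesgue measure. Let $\phi$ be the centered Gaussian vector in $\mathcal V$ whose covariance is the Fourier multiplier $a/2$. Then $\om(\phi)$ has variance $H_0$, so the mean of $e^{i\om(\phi)}$ is $e^{-H_0/2}$. Since $a\le\lambda$, the density of $\phi$ is at most $D^{-1}e^{-\|\phi\|^2/\lambda}$.

By Lemma \ref{lem:holes}, $e^{-H}\le e^{-c\lambda^{3/4}|\cB|}e^{-H_0/2}$. The set $\cB$ is $\cF$-measurable. Integrating over the active particles, we find
\[
  \E\big[e^{-H}\big|\cF\big]\le D^{-1}e^{-c\lambda^{3/4}|\cB|}\int_{\mathcal V}e^{-\|\phi\|^2/\lambda}\prod_{b\notin\cB}\Big|\avg_be^{i\phi}\Big|^{n_0}d\phi .
\]
We now replace $\phi(x)$ by $\phi(Rx)$. This maps $\mathcal V$ onto a space $\mathcal V'$ of trigonometric polynomials on $\T_m$, where $m=L/R$. Their frequencies $R\xi$ have length at most $2k_0$, and the blocks become unit cubes. The squared norm is divided by $R^d$. By Lemma \ref{lem:osc},
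\begin{multline}
  \E\big[e^{-H}\big|\cF\big]\le D^{-1}R^{dM/2}C^Je^{-c\lambda^{3/4}|\cB|}\\
  \times\int_{\mathcal V'}\exp\Big(-\frac{\|\phi\|^2}\lambda-c_0n_0\sum_bu_b+n_0\sum_{b\in\cB}u_b\Big)d\phi. \label{eqn:upper-1}
\end{multline}

\textbf{Step 1: removing the holes.}
By the Sobolev inequality on each cube and the bound on the frequencies,
\[
  \sum_be^{2u_b}\le C_2\big(J+\|\phi\|^2\big).
\]
The inequality $\log t\le t$ gives $n_0u_b\le e^{2u_b}/(C_2\lambda)+\frac{n_0}2\log(n_0C_2\lambda)$. Hence
\[
  n_0\sum_{b\in\cB}u_b\le J+\frac{\|\phi\|^2}\lambda+C|\cB|\log\lambda .
\]
Since $\lambda\ge\kappa_0^{-d}$, the last term is at most $c\lambda^{3/4}|\cB|$ if $\kappa_0$ is small. Thus \eqref{eqn:upper-1} becomes
\begin{equation}
  \E\big[e^{-H}\big|\cF\big]\le D^{-1}R^{dM/2}C^J\int_{\mathcal V'}\exp\Big(-c_0n_0\sum_bu_b\Big)d\phi. \label{eqn:upper-2}
\end{equation}

\textbf{Step 2: choosing coordinates.}
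Let $A$ be the linear map which sends $\phi\in\mathcal V'$ to the $dq^dJ$ numbers $\partial_j\phi(x)$, where $1\le j\le d$ and $x\in q^{-1}\Z^d/m\Z^d$. The frequencies of $|\nabla\phi|^2$ have length at most $4k_0<q$. Therefore $|A\phi|^2=q^d\|\nabla\phi\|^2$, and for large $L$,
\[
  \det(A^*A)=\prod_{\xi\in\cK}q^d(2\pi R|\xi|)^2\ge C^{-J}.
\]
Here we used that $J^{-1}\sum_{\xi\in\cK}\log(R|\xi|)$ is a Riemann sum for the integral of $\log|\cdot|$ over a ball of radius at most $2k_0$.

By the Cauchy--Binet formula, $\det(A^*A)$ is the sum of the squares of the $M\times M$ minors of $A$. There are at most $2^{dq^dJ}$ such minors. So we can select $M$ of the numbers $\partial_j\phi(x)$, say $t_1,\dots,t_M$, which form coordinates on $\mathcal V'$ with $d\phi\le C^Jdt_1\cdots dt_M$.

Each cube $b$ carries at most $dq^d$ of these coordinates, and each of them satisfies $\log(1+t_l^2)\le2u_b$. By \eqref{eqn:n0}, the integral in \eqref{eqn:upper-2} is at most
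\[
  C^J\int_{\R^M}\prod_{l=1}^M\frac{dt_l}{1+t_l^2}=C^J\pi^M .
\]
We conclude that $\E[e^{-H}|\cF]\le D^{-1}\exp\big(C\kappa^d\log(1/\kappa)N\big)$, which implies the theorem.
\end{proof}

\section{Lower bound} \label{sec:lower}

The use of small displacements of well distributed points to cancel a proportional number of modes is familiar from the theory of spherical designs \cite{BRV}. Here we also need the volume of the resulting configurations. We obtain it from a change of variables which makes the long wave modes exactly linear.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\ell=\lfloor1/(8\kappa)\rfloor$, so that $1/16\le\kappa\ell\le1/8$. In this proof we put
\[
  n=\ell^d,\qquad m=L/\ell,\qquad J'=m^d=N/n .
\]
Divide $\T$ into $J'$ cells of side $\ell$, centered at the points $\ell j$ with $j\in(\Z/m\Z)^d$. In the ideal gas, every cell contains exactly $n$ particles with probability
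\begin{equation}
  \frac{N!}{(n!)^{J'}(J')^N}\ge(e\sqrt n)^{-J'}. \label{eqn:multinomial}
\end{equation}
We condition on this event. The particles are then at the points $\ell(j+y_{j,p})$, $1\le p\le n$, where the $y_{j,p}$ are independent and uniform in $[-\frac12,\frac12]^d$. We extend $y_{j,p}$ periodically to $j\in\Z^d$.

\textbf{Step 1: short wave modes.}
Let $s\ge\kappa$. We bound $\mathbf 1_{\{|\xi|\le s\}}$ by $e^{1-|\xi|^2/s^2}$. The inverse Fourier transform of the latter is at most $Cs^de^{-\pi^2\kappa^2|x|^2}$. Since each cell contains $n$ particles and $\kappa\ell\ge1/16$, we obtain
\[
  \frac1N\sum_{|\xi|\le s}|\hat\om(\xi)|^2\le Cs^dnN .
\]
We sum over the shells $k\kappa<|\xi|\le(k+1)\kappa$ and use \eqref{eqn:hyp}. The modes with $|\xi|>2\kappa$ contribute to $H$ at most
\begin{equation}
  C\sum_{k\ge2}\lambda^{1-k^2}(k+1)^d\kappa^dnN\le C\lambda^{-3}N\le CJ'. \label{eqn:short}
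\end{equation}

\textbf{Step 2: linearizing the long wave modes.}
Let $\theta$ be a real even Schwartz function such that $\hat\theta=1$ on $[-\frac14,\frac14]^d$, $\hat\theta$ is supported in $[-\frac34,\frac34]^d$, and the integer translates of $\hat\theta$ sum to $1$. By Poisson summation, $\theta(l)=\delta_{l0}$ for $l\in\Z^d$, and
\begin{equation}
  \sum_{l\in\Z^d}\theta(x-l)e^{-2\pi i\eta\cdot l}=e^{-2\pi i\eta\cdot x}\qquad\text{for }|\eta|\le\tfrac14. \label{eqn:reproduce}
\end{equation}
For $y\in[-\frac12,\frac12]^d$ and $l\in\Z^d$, define the vector
\[
  W_l(y)=y\int_0^1\theta(ty-l)\,dt .
\]
These functions and their derivatives decay rapidly in $l$, uniformly in $y$. By \eqref{eqn:reproduce}, for $|\eta|\le1/4$,
\begin{equation}
  \sum_lW_l(y)=y,\qquad e^{-2\pi i\eta\cdot y}=1-2\pi i\,\eta\cdot\sum_lW_l(y)e^{-2\pi i\eta\cdot l}. \label{eqn:W}
\end{equation}
Moreover, $W_l(0)=0$ and $\nabla W_l(0)=\delta_{l0}\,\mathrm{Id}$. We can therefore fix $\eps=\eps(d)\in(0,\frac14)$ such that
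\begin{equation}
  \sum_l\ \sup_{|y|_\infty\le2\eps}\big\|\nabla W_l(y)-\delta_{l0}\,\mathrm{Id}\big\|_{\infty\to\infty}\le\frac1{10}. \label{eqn:eps}
\end{equation}
For an integer $n_1\le n$ to be chosen, set
\begin{equation}
  w_l=\frac1{n_1}\sum_{j\in\Z^d}\sum_{p=1}^nW_{l-j}(y_{j,p}),\qquad l\in(\Z/m\Z)^d. \label{eqn:w}
\end{equation}
Let $0<|\xi|\le2\kappa$ and $\eta=\ell\xi$. Then $0<|\eta|\le1/4$, and the sum of $e^{-2\pi i\eta\cdot j}$ over $j\in(\Z/m\Z)^d$ vanishes. So \eqref{eqn:W} gives the exact formula
\begin{equation}
  \hat\om(\xi)=-2\pi i\,n_1\,\eta\cdot\sum_{l\in(\Z/m\Z)^d}w_l\,e^{-2\pi i\eta\cdot l}. \label{eqn:linear}
\end{equation}

\textbf{Step 3: the particles with $p>n_1$.}
Let
\[
  Y_j(l)=\sum_{p>n_1}\big(W_l(y_{j,p})-\E W_l(y_{j,p})\big).
\]
By independence and the decay of $W_l$,
\[
  \E\sum_l(1+|l|)^{d+1}|Y_j(l)|\le C_3\sqrt n,
\]
where $C_3$ does not depend on $n_1$. The cells are independent. So, with probability at least $2^{-J'}$, we have $|Y_j(l)|\le2C_3\sqrt n\,(1+|l|)^{-d-1}$ for all $j$ and $l$. We fix positions of these particles for which this holds.

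By \eqref{eqn:W}, $\sum_l\E W_l=\E y=0$. The contribution of these particles to \eqref{eqn:w} is therefore $n_1^{-1}\sum_jY_j(l-j)$, which has length at most $C_4\sqrt n/n_1$. We choose
\[
  n_1=\big\lceil10C_4\sqrt n/\eps\big\rceil,
\]
so that this contribution is at most $\eps/10$. If $\kappa_0$ is small, then $n_1\le n$.

\textbf{Step 4: the particles with $p\le n_1$.}
For these particles we put $y_{j,p}=s_j+r_{j,p}$. Here the $s_j$ are uniform in $[-\eps,\eps]^d$, the $r_{j,p}$ are uniform in $[-\frac\eps{10},\frac\eps{10}]^d$, and all are independent. This law has density at most $(5/\eps)^{dn_1J'}$ with respect to the original one. Hence the original mean of $e^{-H}$ is at least $(\eps/5)^{dn_1J'}$ times its mean under the new law.

Fix the $r_{j,p}$, and regard $w$ as a function of $s\in[-\eps,\eps]^{dJ'}$. By \eqref{eqn:eps} and Step 3,
\[
  w(s)=s+\Psi(s),\qquad|\Psi(0)|_\infty\le\frac\eps4,\qquad|\Psi(s)-\Psi(s')|_\infty\le\frac1{10}|s-s'|_\infty .
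\]
So this map is injective, and its Jacobian is at most $(11/10)^{dJ'}$ in absolute value. By the contraction principle, its image contains the cube $U=[-\eps/2,\eps/2]^{dJ'}$.

By \eqref{eqn:linear}, the modes with $0<|\xi|\le2\kappa$ contribute to $H$ a nonnegative quadratic form $\frac12w\cdot\mathcal Qw$. The matrix $\mathcal Q$ has one eigenvalue
\[
  4\pi^2|\ell\xi|^2\,\frac{n_1^2}n\,a(\xi)\le Ca(\xi)
\]
for each such $\xi$, and its other eigenvalues are zero. There are at most $J'$ such frequencies. Since $a\ge1$ on $\cK$ and $a\le1$ for $|\xi|>\kappa$, we get $\det(1+\mathcal Q)^{1/2}\le C^{J'}D$.

Let $\gamma$ be the centered Gaussian measure with covariance $(1+\mathcal Q)^{-1}\le1$. Anderson's inequality \cite{An} states that decreasing the covariance of a centered Gaussian measure does not decrease the measure of a symmetric convex set. Hence $\gamma(U)\ge C^{-J'}$, and
\begin{equation}
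  \int_Ue^{-\frac12w\cdot\mathcal Qw}\,dw\ge(2\pi)^{dJ'/2}\det(1+\mathcal Q)^{-1/2}\gamma(U)\ge C^{-J'}D^{-1}. \label{eqn:Anderson}
\end{equation}

\textbf{Step 5: conclusion.}
We change variables from $s$ to $w$. By \eqref{eqn:short} and \eqref{eqn:Anderson}, the mean of $e^{-H}$ over $s$ is at least $C^{-J'}D^{-1}$. Collecting the factors from \eqref{eqn:multinomial} and Steps 3 and 4, we obtain
\[
  Z\ge(e\sqrt n)^{-J'}\,2^{-J'}\,(\eps/5)^{dn_1J'}\,C^{-J'}D^{-1}\ge D^{-1}e^{-C\sqrt n\,J'} .
\]
Since $\sqrt n\,J'=N/\sqrt n\le C\kappa^{d/2}N$, the theorem is proved.
\end{proof}

\appendix
\section{Sublevel sets} \label{app:sublevel}

The following estimate is of Cartan--Remez type; see \cite{Br} for more general results. We include the short proof.

\begin{lemma} \label{lem:sublevel}
Let $x\in\R^d$. Let $w\le0$ be continuous and plurisubharmonic on the ball of radius $10\sqrt d$ about $x$ in $\C^d$. Suppose that $w(z)\ge-1$ for some $z\in\C^d$ with $|z-x|\le1$. Then for all $t>0$,
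\[
  \big|\{y\in x+[-1,1]^d:w(y)<-t\}\big|\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
First let $w\le0$ be subharmonic on $\{|\zeta|<4\}\subset\C$, with $w(\zeta_0)\ge-1$ for some $|\zeta_0|\le1$. By the Riesz decomposition, $-w$ is the sum of a nonnegative harmonic function and the Green potential of a measure $\mu\ge0$. Evaluating at $\zeta_0$ shows that $\mu(\{|\zeta|\le2\})\le C$. By Harnack's inequality, the harmonic part and the potential of the remaining mass are at most $C$ on the unit disc. Thus
\[
  -w(s)\le C+\int_{|\zeta|\le2}\log\frac8{|s-\zeta|}\,d\mu(\zeta),\qquad s\in[-1,1].
\]
For small $c$, Jensen's inequality gives $\int_{-1}^1e^{-cw(s)}ds\le C$. Hence
\begin{equation}
  \big|\{s\in[-1,1]:w(s)<-t\}\big|\le Ce^{-ct}. \label{eqn:Cartan}
\end{equation}
In particular, $w\ge-C$ at some point of $[-1,1]$.

In the general case, we apply the last statement to each coordinate in turn, starting from $z$. This gives a real point $x'\in x+[-1,1]^d$ with $w(x')\ge-C$. For each real unit vector $e$, we apply \eqref{eqn:Cartan} to $\zeta\mapsto C^{-1}w(x'+2\sqrt d\,\zeta e)$. The lemma follows by integration in polar coordinates about $x'$.
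\end{proof}

\end{document}
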